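\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Squares In The Tribonacci Sequence]{Complete Determination Of The Squares In The Tribonacci Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1996, Peth\H{o} asked whether $0$, $1$, $4$, $81$, $3136$ and $10609$ are the only squares among the Tribonacci numbers
$$T_0=T_1=0,\quad T_2=1,\quad T_{n+3}=T_{n+2}+T_{n+1}+T_n.$$
He verified this for $n\leq 2\cdot 10^6$ and later proved, ineffectively, that the number of squares is finite. We show by an elementary construction that a large square $T_n$ produces coprime integers $a+b=c$ with $\rad(abc)\ll c^{23/24}$. A recent explicit $abc$ inequality, which was obtained through inter-universal Teichm\"uller theory and which we quote without proof, then gives $n<822000$. This answers Peth\H{o}'s question affirmatively. The same argument gives $n<1.78\cdot 10^6$ for the analogous sequence of every complex cubic Pisot unit.
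\end{abstract}

\maketitle

\section{Introduction}

The perfect powers in a non-degenerate binary recurrence sequence can be computed in principle, by results of Peth\H{o} \cite{petho82} and of Shorey and Stewart \cite{shorey-stewart}. For the Fibonacci numbers the answer is known: see Cohn \cite{cohn} for the squares, and Bugeaud, Mignotte and Siksek \cite{bms} for all powers. Squares in such a sequence correspond to integral points on a curve. For recurrences of order three the curve is in general replaced by a surface, and much less is known.

In 1996, Peth\H{o} \cite{petho98} considered the Tribonacci numbers
$$T_0=T_1=0,\quad T_2=1,\quad T_{n+3}=T_{n+2}+T_{n+1}+T_n$$
and the equation
\begin{equation}\label{eq-trib}
T_n=y^2.
\end{equation}
He listed eight indices $n\geq 0$ for which it is solvable and asked whether there are others. The question reappears as the first problem of his collection \cite{petho10}, where he reports that a sieve excludes further solutions with $n\leq 2\cdot 10^6$.

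Combining \cite{shorey-stewart} with the method of Corvaja and Zannier \cite{corvaja-zannier}, Peth\H{o} \cite{petho01} proved that only finitely many Tribonacci numbers are perfect powers. Fuchs and Tichy \cite{fuchs-tichy} bounded the number of solutions of equations of this kind, and Bugeaud and Kaneko \cite{bugeaud-kaneko} extended the finiteness theorem to higher orders. These results rest on the Subspace Theorem and give no bound for $n$. Linear forms in logarithms give one if the base is bounded; in this way Bagayoko, Deme and Faye \cite{bdf} treated the Padovan and Perrin sequences for bases up to $10^4$.

Several general height inequalities became available in December 2026. The $abc$ inequality over $\ZZ$ has been formally verified, with constants that are towers of exponentials (see \cite[Section~1.3]{chudnovsky}). There is also an effective form of Vojta's inequality, which is applied to zeros of recurrences in \cite{skolem}. It can be expected to make problems such as \eqref{eq-trib} decidable, but we know of no numerical bound for $n$ derived from it. Finally, the preprint \cite{explicit-abc} gives an $abc$ inequality over $\ZZ$ with small constants, stated below as Theorem~\ref{theo-abc-explicit}. It does not apply directly to \eqref{eq-trib}, which by Binet's formula is a relation between four terms, three of them irrational.

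In this paper, we attach to each large solution of \eqref{eq-trib} a relation $a+b=c$ between rational integers whose radical is small. This leads to the following answer to Peth\H{o}'s question.

\begin{theorem}\label{theo-trib}
The solutions of \eqref{eq-trib} in non-negative integers are exactly the following:
\begin{center}
\begin{tabular}{c|cccccccc}
$n$ & $0$ & $1$ & $2$ & $3$ & $5$ & $10$ & $16$ & $18$\\
\hline
$y$ & $0$ & $0$ & $1$ & $1$ & $2$ & $9$ & $56$ & $103$
\end{tabular}
\end{center}
\end{theorem}

The construction works uniformly in a family with two parameters. Let $A,B\in\ZZ$ be such that the roots of
$$f(X)=X^3-AX^2-BX-1$$
satisfy
\begin{equation}\label{eq-pisot}
\alpha=\alpha_1>1>\abs{\alpha_2}\geq\abs{\alpha_3}.
\end{equation}
Since $f(\pm1)\neq0$, the polynomial $f$ is irreducible, and $\alpha$ is a cubic Pisot number of norm $1$. We write $D$ for the discriminant of $f$ and define $\delta$ by $\abs{\alpha_2}=\alpha^{-\delta}$. From $\alpha_1\alpha_2\alpha_3=1$ we get $0<\delta\leq\frac12$, and $\delta=\frac12$ if $D<0$. Let
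$$U_0=U_1=0,\quad U_2=1,\quad U_{n+3}=AU_{n+2}+BU_{n+1}+U_n.$$

\begin{theorem}\label{theo-family}
Assume \eqref{eq-pisot}. If $U_n$ is a square, then
$$n<\frac{93}{\delta}+\frac{62500}{\delta^3\log\alpha}.$$
In particular, if $D<0$, then
$$n<186+\frac{5\cdot 10^5}{\log\alpha}<1.78\cdot10^6.$$
\end{theorem}

Up to a shift of the index, the family contains the following sequences.
\begin{center}
\begin{tabular}{l|cccc}
sequence & $(A,B)$ & $D$ & $\log\alpha$ & bound for $n$\\
\hline
Tribonacci & $(1,1)$ & $-44$ & $0.609\ldots$ & $8.22\cdot10^5$\\
Narayana & $(1,0)$ & $-31$ & $0.382\ldots$ & $1.31\cdot10^6$\\
Padovan & $(0,1)$ & $-23$ & $0.281\ldots$ & $1.78\cdot10^6$
\end{tabular}
\end{center}

Both theorems depend on Theorem~\ref{theo-abc-explicit}. Its proof uses inter-universal Teichm\"uller theory, which is not accepted by all experts, and we have not checked it. A reader who prefers not to rely on it should regard Theorems~\ref{theo-trib} and~\ref{theo-family} as conditional on that one inequality. Our construction is independent of it, and the formally verified $abc$ inequality alone still gives an absolute bound.

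\begin{theorem}\label{theo-formal}
Assume \eqref{eq-pisot} and $D<0$. If $U_n$ is a square, then $n<2^{2^{379}}$. The proof of this does not use Theorem~\ref{theo-abc-explicit}.
\end{theorem}

The argument has two parts.
\begin{itemize}
\item Section~\ref{sec-triples} bounds $n$. The number $4U_n$ is the discriminant of a binary quadratic form whose coefficients come from the terms of the same sequence with negative index. If $U_n$ is a square, this form has a small integer zero $(u,v)$, and
$$(u+v\alpha)^2=\alpha^n(r+s\alpha)$$
with coprime integers $r,s$ (Lemma~\ref{lem-descent}). Thus the norm of $r+s\alpha$ is a square, and it is also small in terms of $r$ and $s$. The syzygy of the binary cubic norm form turns these two facts into a triple with small radical (Proposition~\ref{prop-triple}).
\item Section~\ref{sec-small} deals with the indices below the bound. For the Tribonacci numbers they all lie within the range of Peth\H{o}'s sieve.
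\end{itemize}

We use Peth\H{o}'s computation as reported in \cite{petho10}. No new machine computation is needed.

\section{Auxiliary results}

From now on we assume \eqref{eq-pisot}. We put
$$\gamma_1=\alpha_2-\alpha_3,\quad \gamma_2=\alpha_3-\alpha_1,\quad \gamma_3=\alpha_1-\alpha_2,\quad \Delta=\gamma_1\gamma_2\gamma_3.$$
Then $\Delta^2=D$, and direct expansion gives
\begin{equation}\label{eq-gamma}
\sum_{i=1}^3\gamma_i=0,\qquad \sum_{i=1}^3\gamma_i\alpha_i=0,\qquad \sum_{i=1}^3\gamma_i\alpha_i^2=-\Delta.
\end{equation}

\begin{lemma}\label{lem-roots}
We have $\alpha>1.3247$ and $\log\alpha>0.281$. Moreover,
$$\frac1{4\alpha^2}<\abs{\gamma_1}<2,\qquad \abs{\gamma_2},\abs{\gamma_3}<2\alpha,\qquad 1\leq\abs{D}<64\alpha^4.$$
\end{lemma}

\begin{proof}
By Siegel \cite{siegel}, the smallest Pisot number is the real root $1.32471\ldots$ of $X^3-X-1$. The upper bounds follow from \eqref{eq-pisot}. As $D$ is a non-zero integer, we have $\abs{\gamma_1\gamma_2\gamma_3}\geq1$, which gives the lower bound for $\abs{\gamma_1}$.
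\end{proof}

The constant term of $f$ is $-1$, so the recurrence defines integers $U_t$ for all $t\in\ZZ$. By \eqref{eq-gamma}, Binet's formula reads
\begin{equation}\label{eq-binet}
U_t=-\frac1\Delta\sum_{i=1}^3\gamma_i\alpha_i^t.
\end{equation}
The following analogue of Cassini's identity is well known.

\begin{lemma}\label{lem-cassini}
For all $t\in\ZZ$ we have
$$U_{t+1}^2-U_tU_{t+2}=U_{-t}.$$
\end{lemma}

\begin{proof}
Let $(i,j,k)$ run through the cyclic permutations of $(1,2,3)$. By \eqref{eq-binet} and $\alpha_j\alpha_k=\alpha_i^{-1}$,
\begin{align*}
U_tU_{t+2}-U_{t+1}^2
&=\frac1{\Delta^2}\sum_{(i,j,k)}\gamma_j\gamma_k(\alpha_j\alpha_k)^t(\alpha_j-\alpha_k)^2\\
&=\frac1\Delta\sum_{i=1}^3\gamma_i\alpha_i^{-t}=-U_{-t}.\qedhere
\end{align*}
\end{proof}

Next we recall the syzygy between a binary cubic form, its Hessian $H$ and its cubic covariant $G$, and we bound the common divisor of its terms. The use of such identities to pass from $abc$ to values of binary forms goes back to Elkies \cite{elkies}. Chudnovsky \cite[Lemma~4.1]{chudnovsky} applies $abc$ to this particular identity in the study of cubic Thue equations.

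\begin{lemma}\label{lem-syzygy}
Let $r,s$ be coprime integers and $N=N_{\QQ(\alpha)/\QQ}(r+s\alpha)$. Put $w_i=\gamma_i(r+s\alpha_i)$ and
$$H=w_1^2-w_2w_3,\qquad G=(w_1-w_2)(w_2-w_3)(w_3-w_1).$$
Then $G$ and $H$ are rational integers,
\begin{equation}\label{eq-syzygy}
G^2+27DN^2=4H^3,
\end{equation}
and $\gcd(4H^3,27DN^2)$ divides $108D^3$.
\end{lemma}

\begin{proof}
By \eqref{eq-gamma} we have $w_1+w_2+w_3=0$, so that $H=-(w_1w_2+w_2w_3+w_3w_1)$. A cyclic permutation of the $\alpha_i$ permutes the $w_i$ cyclically. Exchanging $\alpha_2$ and $\alpha_3$ sends $(w_1,w_2,w_3)$ to $(-w_1,-w_3,-w_2)$. Hence $G$ and $H$ are symmetric polynomials in the $\alpha_i$ with integer coefficients, and so they lie in $\ZZ$.

Since $w_1w_2w_3=\Delta N$, the $w_i$ are the roots of
$$Z^3-HZ-\Delta N.$$
The discriminant of this polynomial is $G^2$, which gives \eqref{eq-syzygy}.

Let $h=\gcd(H^3,DN^2)$, which is positive because $DN\neq0$, and let $\omega=h^{1/6}$. Then $H/\omega^2$ and $\Delta N/\omega^3$ are algebraic integers, and therefore so are the numbers $w_i/\omega$. Choose $r',s'\in\ZZ$ with $rs'-r's=1$ and put $w_i'=\gamma_i(r'+s'\alpha_i)$. We find
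$$w_2w_3'-w_3w_2'=\gamma_2\gamma_3(rs'-r's)(\alpha_3-\alpha_2)=-\Delta.$$
So $\Delta/\omega$ is an algebraic integer. Its sixth power is $D^3/h$, whence $h\mid D^3$. Finally, $\gcd(4H^3,27DN^2)$ divides $108h$.
\end{proof}

\subsection{Explicit $abc$ inequalities}

By an \emph{$abc$ triple} we mean a triple of coprime positive integers with $a+b=c$. The radical $\rad(abc)$ is the product of the distinct primes dividing $abc$.

The first inequality is \cite[Theorem~A]{explicit-abc}, in the logarithmic form in which it is proved in Section~7 of that paper.

\begin{theorem}\label{theo-abc-explicit}
Every $abc$ triple satisfies
$$\log c-\log\rad(abc)<6(\log c)^{2/3}.$$
\end{theorem}

The second inequality was proved in Lean by Alp\"oge, an anonymous collaborator and Claude. We take the statement from \cite[Section~1.3]{chudnovsky}.

\begin{theorem}\label{theo-abc-formal}
For every integer $k\geq0$, every $abc$ triple satisfies
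$$c\leq 2^{2^{2^{12k+90}}}\rad(abc)^{1+\frac1{k+1}}.$$
\end{theorem}

\section{The equation $U_n=y^2$}\label{sec-triples}

In this section, $(n,y)$ is a solution of $U_n=y^2$ in non-negative integers. We consider the integral binary quadratic form
\begin{equation}\label{eq-form}
\begin{split}
Q(X,Y)&=U_{-n}X^2+2U_{1-n}XY+U_{2-n}Y^2\\
&=-\frac1\Delta\sum_{i=1}^3\gamma_i\alpha_i^{-n}(X+\alpha_iY)^2,
\end{split}
\end{equation}
where the second line follows from \eqref{eq-binet}. It is not the zero form, since three consecutive zero terms would force the whole sequence to vanish.

\begin{lemma}\label{lem-descent}
There are pairs $(u,v)$ and $(r,s)$ of coprime integers such that
\begin{equation}\label{eq-descent}
(u+v\alpha)^2=\alpha^n(r+s\alpha)
\end{equation}
and
\begin{equation}\label{eq-w2}
\abs{\gamma_2(r+s\alpha_2)}\leq\abs{\gamma_1\alpha_1^n+\gamma_3\alpha_3^n}.
\end{equation}
\end{lemma}

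\begin{proof}
By Lemma~\ref{lem-cassini} with $t=-n$, the discriminant of $Q$ is $4U_n=(2y)^2$. So $Q$ splits over $\QQ$, and by Gauss's lemma
$$Q(X,Y)=\ell\,(vX-uY)(v'X-u'Y)$$
with a non-zero integer $\ell$ and pairs $(u,v)$, $(u',v')$ of coprime integers. We label the factors so that $\abs{u+v\alpha_2}\leq\abs{u'+v'\alpha_2}$.

Since $\alpha$ is a unit of $\ZZ[\alpha]$, there are $r,s,q\in\ZZ$ with
$$\alpha^{-n}(u+v\alpha)^2=r+s\alpha+q\alpha^2.$$
The same relation holds for every $\alpha_i$. We multiply by $\gamma_i$ and sum over $i$. By \eqref{eq-gamma} and \eqref{eq-form}, this gives $q=Q(u,v)=0$, which is \eqref{eq-descent}. A common divisor of $r$ and $s$ divides $u^2+2uv\alpha+v^2\alpha^2$ in $\ZZ[\alpha]$, so it divides $u^2$ and $v^2$. Hence $r$ and $s$ are coprime.

Now we evaluate $Q$ at $(\alpha_2,-1)$. On the one hand,
$$\abs{Q(\alpha_2,-1)}=\abs{\ell}\abs{u+v\alpha_2}\abs{u'+v'\alpha_2}\geq\abs{u+v\alpha_2}^2=\abs{\alpha_2^n(r+s\alpha_2)}.$$
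On the other hand, \eqref{eq-form} and $\alpha_1\alpha_2\alpha_3=1$ give
$$Q(\alpha_2,-1)=-\frac{\gamma_1\gamma_3^2\alpha_1^{-n}+\gamma_3\gamma_1^2\alpha_3^{-n}}{\Delta}
=-\frac{\alpha_2^n}{\gamma_2}\left(\gamma_3\alpha_3^n+\gamma_1\alpha_1^n\right).$$
Together these prove \eqref{eq-w2}.
\end{proof}

We fix such pairs and define $w_i$, $G$ and $H$ from $(r,s)$ as in Lemma~\ref{lem-syzygy}. Further, we put
$$m=\abs{N_{\QQ(\alpha)/\QQ}(u+v\alpha)},\qquad W=\max\{\abs{w_2},\abs{w_3}\}.$$
Then $m$ is a positive integer and $W>0$. By \eqref{eq-descent}, the norm of $r+s\alpha$ is $m^2$. Therefore
\begin{equation}\label{eq-w}
w_1+w_2+w_3=0,\qquad w_1w_2w_3=\Delta m^2,
\end{equation}
and \eqref{eq-syzygy} becomes
\begin{equation}\label{eq-triple}
G^2+27Dm^4=4H^3.
\end{equation}

As an example, take $T_{10}=81$. Here $Q=7X^2+10XY-8Y^2=(X+2Y)(7X-4Y)$, and \eqref{eq-descent} reads $(2-\alpha)^2=\alpha^{10}(56\alpha-103)$. After division by $4$, Equation~\eqref{eq-triple} becomes
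$$93844^3+297=28748141^2,$$
a familiar example of a cube that is unusually close to a square.

\begin{lemma}\label{lem-w}
If $n\geq33$, then
$$\abs{w_1}<\frac{W}{100},\qquad W<2.04\,\alpha^n,\qquad \abs{w_1}<9\,\alpha^{1-\delta n}.$$
\end{lemma}

\begin{proof}
Put
$$\eta=\frac{8\alpha\abs{\alpha_2}^n}{\abs{\gamma_1}\alpha^n}.$$
By Lemma~\ref{lem-roots} we have $\eta<32\alpha^{3-n}$ and $\alpha^5>4$. Hence $\eta<32\cdot4^{-6}<\frac1{100}$.

By \eqref{eq-gamma}, the numbers $\lambda_i=\gamma_i(u+v\alpha_i)$ satisfy Siegel's identity $\lambda_1+\lambda_2+\lambda_3=0$. By \eqref{eq-descent}, we have $\lambda_i^2=\gamma_i\alpha_i^nw_i$. It follows that
$$\abs{\gamma_1}\alpha^n\abs{w_1}=\abs{\lambda_1}^2\leq4\max\left\{\abs{\lambda_2}^2,\abs{\lambda_3}^2\right\}\leq8\alpha\abs{\alpha_2}^nW.$$
This says that $\abs{w_1}\leq\eta W$, which proves the first inequality.

From \eqref{eq-w} we get $W\leq\abs{w_2}+\abs{w_1}$. With \eqref{eq-w2}, this yields
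$$(1-\eta)W\leq\abs{w_2}\leq\abs{\gamma_1}\alpha^n+2\alpha\abs{\alpha_2}^n=\left(1+\frac\eta4\right)\abs{\gamma_1}\alpha^n.$$
Thus $W<1.02\abs{\gamma_1}\alpha^n<2.04\,\alpha^n$. Finally,
$$\abs{w_1}\leq\eta W<8.16\,\alpha\abs{\alpha_2}^n<9\,\alpha^{1-\delta n},$$
as claimed.
\end{proof}

\begin{lemma}\label{lem-GH}
If $n\geq33$, then
$$0<\abs{H}<1.0001\,W^2,\qquad 1.91\,W^3<\abs{G}<2.05\,W^3$$
and
$$\frac Wm>\frac13\abs{D}^{1/4}\alpha^{(\delta n-1)/2}.$$
\end{lemma}

\begin{proof}
By \eqref{eq-w} and Lemma~\ref{lem-w}, one of $\abs{w_2}$, $\abs{w_3}$ equals $W$ and the other lies between $0.99W$ and $W$. Since $H=w_1^2-w_2w_3$ and $\abs{w_1}^2<10^{-4}W^2$, the bounds for $H$ follow.

For $i=2,3$ we have $0.98W\leq\abs{w_1-w_i}\leq1.01W$. From
$$w_2-w_3=2w_2+w_1=-2w_3-w_1$$
we get $1.99W\leq\abs{w_2-w_3}\leq2W$. Multiplying the three estimates gives the bounds for $G$.

Lastly, \eqref{eq-w} and Lemma~\ref{lem-w} show that
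$$\abs{D}^{1/2}m^2\leq\abs{w_1}W^2<9\,\alpha^{1-\delta n}W^2,$$
and we take square roots.
\end{proof}

The next proposition collects these estimates. Its proof uses no form of the $abc$ inequality.

\begin{prop}\label{prop-triple}
Assume \eqref{eq-pisot}. If $n\geq33$ and $U_n$ is a square, then there is an $abc$ triple with
\begin{align}
\log c&<6n\log\alpha+6,\label{eq-upper}\\
\log c-\log\rad(abc)&>\frac{\delta n-31}{2}\log\alpha-23.\label{eq-lower}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-GH}, the three terms of \eqref{eq-triple} are non-zero integers. Let $g$ be their greatest common divisor. Lemma~\ref{lem-syzygy} gives $g\leq108\abs{D}^3$. We divide \eqref{eq-triple} by $g$ and rearrange it so that all terms are positive. This gives an $abc$ triple with
$$c=\frac1g\max\left\{G^2,\ 27\abs{D}m^4,\ 4\abs{H}^3\right\}.$$

We have $27\abs{D}m^4=27\abs{w_1w_2w_3}^2<W^6$. Hence, by Lemmas~\ref{lem-w} and~\ref{lem-GH},
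$$c<4.21\,W^6<4.21\cdot2.04^6\,\alpha^{6n}<304\,\alpha^{6n},$$
which implies \eqref{eq-upper}.

Every prime factor of $abc$ divides $6DmGH$, and $c\geq G^2/g$. Using Lemma~\ref{lem-GH} and then Lemma~\ref{lem-roots}, we obtain
\begin{align*}
\frac{c}{\rad(abc)}
&\geq\frac{G^2}{108\abs{D}^3\cdot6m\abs{DGH}}
=\frac{\abs{G}}{648D^4m\abs{H}}
>\frac{1.9}{648D^4}\cdot\frac Wm\\
&>2^{-10}\abs{D}^{-15/4}\alpha^{(\delta n-1)/2}
>2^{-65/2}\alpha^{(\delta n-31)/2}.
\end{align*}
Since $\frac{65}2\log2<23$, this proves \eqref{eq-lower}.
\end{proof}

\subsection{Bounding the index}

We now compare Proposition~\ref{prop-triple} with the two $abc$ inequalities.

\begin{proof}[Proof of Theorem~\ref{theo-family}]
Suppose that $U_n$ is a square and that
\begin{equation}\label{eq-assume}
\delta^3\left(n-\frac{93}\delta\right)\log\alpha\geq62500.
\end{equation}
Then $n>186$, so Proposition~\ref{prop-triple} applies. We put
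$$x=n\log\alpha,\qquad z=(\delta n-31)\log\alpha.$$
Since $\delta\leq\frac12$, Inequality~\eqref{eq-assume} gives $x>5\cdot10^5$ and $z>2.5\cdot10^5$. By \eqref{eq-upper}, \eqref{eq-lower} and Theorem~\ref{theo-abc-explicit},
$$0.4999\,z<\frac z2-23<6(6x+6)^{2/3}<6(6.0001\,x)^{2/3}.$$
Taking cubes, we get
$$\frac{z^3}{x^2}<\frac{216\cdot6.0001^2}{0.4999^3}<62250.$$
But Bernoulli's inequality and \eqref{eq-assume} give
$$\frac{z^3}{x^2}=\delta^3n\left(1-\frac{31}{\delta n}\right)^3\log\alpha\geq\delta^3\left(n-\frac{93}\delta\right)\log\alpha\geq62500.$$
This contradiction proves the first bound. If $D<0$, we insert $\delta=\frac12$ and use $\log\alpha>0.281$.
\end{proof}

For $D<0$, it is enough to know the $abc$ inequality for a single exponent.

\begin{lemma}\label{lem-K}
Let $K\geq1$ be such that every $abc$ triple satisfies
\begin{equation}\label{eq-K}
c\leq K\rad(abc)^{26/25}.
\end{equation}
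If $D<0$ and $U_n$ is a square, then
$$n<806+\frac{50\log K+1208}{\log\alpha}.$$
\end{lemma}

\begin{proof}
We may assume that $n\geq33$. Inequality~\eqref{eq-K} is equivalent to
$$26\left(\log c-\log\rad(abc)\right)\leq25\log K+\log c.$$
We apply it to the triple of Proposition~\ref{prop-triple}, with $\delta=\frac12$, and find
$$\frac{13}2(n-62)\log\alpha-598<25\log K+6n\log\alpha+6.$$
This simplifies to $(n-806)\log\alpha<50\log K+1208$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-formal}]
By Theorem~\ref{theo-abc-formal} with $k=24$, Inequality~\eqref{eq-K} holds with $\log K=2^{2^{378}}\log2$. Since $\log\alpha>0.281$, Lemma~\ref{lem-K} gives $n<124\cdot2^{2^{378}}<2^{2^{379}}$.
\end{proof}

\section{Treating the remaining indices}\label{sec-small}

\subsection{The Tribonacci numbers}

Let $A=B=1$. Then $U_n=T_n$, $D=-44$ and $\alpha=1.83928\ldots$, so \eqref{eq-pisot} holds and $\log\alpha>0.609$. The small indices are covered by the following result of a congruence sieve, reported in the discussion of Problem~1 in \cite{petho10}.

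\begin{lemma}[Peth\H{o}]\label{lem-sieve}
If $0\leq n\leq2\cdot10^6$ and $T_n$ is a square, then
$$n\in\{0,1,2,3,5,10,16,18\}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo-trib}]
The terms $T_0,\dots,T_{18}$ are
\begin{gather*}
0,\ 0,\ 1,\ 1,\ 2,\ 4,\ 7,\ 13,\ 24,\ 44,\ 81,\ 149,\\
274,\ 504,\ 927,\ 1705,\ 3136,\ 5768,\ 10609,
\end{gather*}
so the listed pairs solve \eqref{eq-trib}. Conversely, if $T_n$ is a square, then Theorem~\ref{theo-family} gives
$$n<186+\frac{5\cdot10^5}{0.609}<822000.$$
By Lemma~\ref{lem-sieve}, the index $n$ is one of those listed.
\end{proof}

The full strength of Theorem~\ref{theo-abc-explicit} is not needed here. If \eqref{eq-K} holds with $\log K=24000$, then Lemma~\ref{lem-K} gives
$$n<806+\frac{1201208}{0.609}<2\cdot10^6.$$
Hence any proof of the inequality $c\leq e^{24000}\rad(abc)^{1.04}$ also yields Theorem~\ref{theo-trib}.

\subsection{Other sequences}

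For the Padovan and Narayana sequences, and for each other member of the family with $D<0$, Theorem~\ref{theo-family} leaves at most $1.78\cdot10^6$ indices to be tested. This is a smaller range than that of Lemma~\ref{lem-sieve}, but we have not carried out these tests. Our argument needs the form $Q$ to split over $\QQ$, and it therefore does not apply to perfect powers with odd exponent.

\end{document}
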